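# Exact innermost stable circular orbits around magnetized, rotating and deformed stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanabria-Gómez, Hernández-Pastora and Dubeibe [Phys. Rev. D **82**, 124014 (2010)] gave a slow-rotation series for the innermost stable circular orbit (ISCO) of a neutral particle around a magnetized star, and observed that its radius decreases with the field. We obtain closed formulas for the radius, angular velocity, energy and angular momentum at ISCO that are exact in the spin, the mass quadrupole and the magnetic dipole of a family of Einstein–Maxwell solutions. Within this family we prove that the radius decreases strictly at every field strength, until the ISCO disappears at a finite critical dipole. An independent current octupole, mass $2^4$-pole and electric quadrupole are then included at leading order about the Kerr metric, for any spin. Finally, we compute the leading magnetic coefficient of the earlier series exactly. Its value is $-0.003838$, not $-0.00323$.

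## I. INTRODUCTION

The ISCO limits the inward extent of a thin accretion disk, and its frequency has long been associated with the kilohertz oscillations of low-mass X-ray binaries. For a Kerr black hole it is known in closed form [1]. For a neutron star, Shibata and Sasaki [2] expanded it to fourth order in the rotation in terms of the multipole moments. Later work on unmagnetized stars has used numerical solutions of the ISCO condition in exact or approximate metrics [3], and fits to stellar models [4].

A strong magnetic field also curves the exterior, as studied perturbatively by Konno *et al.* [5]. Sanabria-Gómez, Hernández-Pastora and Dubeibe [6] (hereafter SHD) added the magnetic dipole to the series of Ref. [2] and found that it moves the ISCO inwards. Gutiérrez-Ruiz *et al.* [7] saw the same trend numerically for four stellar models, using the exact solution of Pachón *et al.* [8]. More recently, Fodor *et al.* [9] found an error in the electrovacuum recurrence relations [10] on which the SHD series rests. We know of no closed formula for the ISCO of a magnetized, rotating and deformed star, and of no proof of the inward trend.

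Here we supply both. The spacetimes we use belong to the known multisoliton family [11], of which related special cases are studied in Ref. [12]. Our starting point is that, for a large class of them, the equatorial metric contains only one function that differs from the Kerr metric.

Section II recalls the formalism, and Section III derives the formulas at ISCO. Section IV checks them and establishes the effect of the field. Two perturbative calculations are placed in the Appendices.

## II. ISCO AND THE MULTIPOLAR STRUCTURE

We set $G=c=M=1$ and write

$$ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right].\tag{1}$$

For an equatorial geodesic with specific energy $E$ and angular momentum $L$, the squared radial velocity is a positive multiple of

$$V=g_{\phi\phi}E^2+2g_{t\phi}EL+g_{tt}L^2-\rho^2.\tag{2}$$

Circular orbits are double zeros of $V$, and they are stable when its second derivative is negative. The ISCO is the first marginally stable orbit met when coming in from infinity. As in Refs. [2,6], stability means radial stability, and $R=\sqrt{g_{\phi\phi}}$ is the circumferential radius.

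The Ernst potentials [13] are ${\cal E}=(1-\xi)/(1+\xi)$ and $\Phi=\zeta/(1+\xi)$. They give $f={\rm Re}\,{\cal E}+|\Phi|^2$ and, along a line on which $\Phi=0$,

$$\omega=\int_\rho^\infty \rho f^{-2}\,\partial_z{\rm Im}\,{\cal E}\;d\rho.\tag{3}$$

On the axis we expand $\xi=\sum m_nz^{-n-1}$ and $\zeta=\sum\zeta_nz^{-n-1}$. Following SHD, we denote the angular momentum by $q$, the mass quadrupole by $-{\cal Q}_2$, the current octupole by $-{\cal Q}_3$, the mass $2^4$-pole by ${\cal Q}_4$ and the magnetic dipole by $\mu$. Retrograde orbits correspond to $q<0$. For an uncharged source [9,14], $\zeta_1=i\mu$, the electric quadrupole is $\zeta_2$, and

$$m_0=1,\quad m_1=iq,\quad m_2=-{\cal Q}_2,\quad m_3=-i{\cal Q}_3,\quad m_4={\cal Q}_4-\tfrac17Q+\tfrac3{35}\mu^2.\tag{4}$$

Here $Q={\cal Q}_2-q^2$ is the excess of oblateness over the Kerr value. The coefficient $3/35$, for which SHD have $-3/70$, is confirmed in Appendix B.

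The axis values $e(z)$ and $\varphi(z)$ of ${\cal E}$ and $\Phi$ determine the solution through Sibgatullin's method [15]. Put $k=z+i\rho\cos\vartheta$ and $\tilde F(k)=\overline{F(\bar k)}$. Suppose that $\varpi(k)$ has mean 1 over $0\le\vartheta\le\pi$ and satisfies

$${\rm P.V.}\int_0^\pi \varpi(k)\,\frac{e(k)+\tilde e(\eta)+2\varphi(k)\tilde\varphi(\eta)}{k-\eta}\,d\vartheta=0\tag{5}$$

for every $\eta$ on the segment described by $k$. Then ${\cal E}$ and $\Phi$ are the means of $e\varpi$ and $\varphi\varpi$.

## III. EXACT FORMULAS AT ISCO

### A. The metric on the equatorial plane

Consider the axis data

$$\xi=(z+iq)\frac{B(z^2)}{A(z^2)},\qquad \zeta=i\,\frac{C(z^2)}{A(z^2)}.\tag{6}$$

The polynomials are real, $A$ and $B$ are monic of degrees $d$ and $d-1$, and $\deg C<d$. Any finite number of the even $m_n$ and odd $\zeta_n$ can be prescribed in this way, while $m_{2n+1}=iq\,m_{2n}$. We show that, with $\tau=t-q\phi$, the $(t,\phi)$ part of the metric on $z=0$ is

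$$-f\,d\tau^2-2q\,d\tau\,d\phi+G\,d\phi^2,\qquad G=(\rho^2-q^2)/f.\tag{7}$$

Let $s=k^2$ and $s'=\eta^2$, and define

$$K_0=A(s)A(s')+C(s)C(s'),\qquad K=K_0-(k+iq)(\eta-iq)B(s)B(s').$$

The polynomial $W(k)=K|_{\eta=k}$ is even. We take generic data, so that its $4d$ roots $\alpha$ are simple; other cases follow by continuity. Define

$$\langle F\rangle=\sum_\alpha\frac{F(\alpha)}{W'(\alpha)\,r_\alpha},\qquad r_\alpha=\sqrt{\rho^2+(z-\alpha)^2},$$

where each $r_\alpha$ is continued from its positive asymptotic value. Let $\langle F\rangle_3$ be the same sum with $r_\alpha^3$ in place of $r_\alpha$.

Take $\varpi\propto[A+(k+iq)B]P/W$, with $P(k)$ monic of degree $2d$. The mean of $1/(k-\alpha)$ is $1/r_\alpha$, and the principal value of the mean of $1/(k-\eta)$ is zero. Partial fractions therefore turn Eq. (5) and the expressions for the potentials into

$$\left\langle\frac{PK}{k-\eta}\right\rangle=0\quad\text{for all }\eta,\qquad \xi=\langle(k+iq)BP\rangle,\qquad\zeta=i\langle CP\rangle.\tag{8}$$

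The first relation consists of $2d$ linear equations, which determine $P$ [11].

On $z=0$ both brackets annihilate even functions of $k$. The odd part of $K/(k-\eta)$ is

$$k\,\frac{K_0-(s'+q^2)B(s)B(s')}{s-s'}.$$

At the roots of $W$ this is a polynomial of degree $d-1$ in $s'$. Hence the system is solved by an even $P$, which has $d$ free coefficients. It follows that $\zeta=0$ and that $\xi$ is real on the plane.

Next apply ${\sf D}=\partial_z+(iq/\rho)\partial_\rho$ at $z=0$, where

$${\sf D}\langle F\rangle=\langle{\sf D}F\rangle+\langle(k-iq)F\rangle_3.$$

The odd part of $(k-iq)K/(k-\eta)$ is

$$k(\eta-iq)\,\frac{K_0-(s+q^2)B(s)B(s')}{s-s'},$$

which again imposes only $d$ conditions. The differentiated system is therefore solved by ${\sf D}P=(k-iq)P_1(s)$ with $\deg P_1<d$. Then

$${\sf D}\xi=\langle(s+q^2)BP_1\rangle+\langle(s+q^2)BP\rangle_3=0.$$

Thus $\partial_z{\rm Im}\,{\cal E}=-q\,\partial_\rho f/\rho$. Equation (3) gives $\omega=q(1-1/f)$, which proves Eq. (7).

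For $d=1$ the function $G$ is elementary. The data are

$$\xi=\frac{z+iq}{z^2+{\cal Q}_2},\qquad\zeta=\frac{i\mu}{z^2+{\cal Q}_2}.\tag{9}$$

Here $q$, ${\cal Q}_2$ and $\mu$ are free, while ${\cal Q}_3=q{\cal Q}_2$ and ${\cal Q}_4={\cal Q}_2^2+Q/7-3\mu^2/35$. As in SHD, there is no electric quadrupole.

Now $W=(s+{\cal Q}_2)^2-s-q^2+\mu^2$. Let $r_1,r_2$ be the two values of $r_\alpha$ on the plane, and put $S=r_1+r_2$ and $l_j=\langle k^{2j+1}\rangle$. Directly from the definitions,

$$-l_1/l_0=r_1r_2+\rho^2=\tfrac12(S^2-1)+{\cal Q}_2,\qquad l_0l_2-l_1^2=Sl_0.$$

With $P=s+P_0$, Eq. (8) reads

$$\xi=l_1+P_0l_0=l_2+{\cal Q}_2l_1+P_0(l_1+{\cal Q}_2l_0).$$

Eliminating $P_0$ gives $\xi=2S/(S^2+1)$. Define $r=(S+1)^2/2S$ and $y=(S-1)/(S+1)$, so that $f=y^2=1-2/r$. The identity $(r_1r_2)^2=W(i\rho)$ then yields

$$\rho^2=r(r-2)+{\cal Q}_2-\frac{Q+\mu^2}{S^2},\tag{10}$$

$$G=r^2+QF_1-\mu^2F_2,\qquad F_1=\frac4{y(1+y)^2},\quad F_2=\frac{(1-y)^2}{y^2(1+y)^2}.\tag{11}$$

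In this radial coordinate the exact equatorial metric is linear in $Q$ and $\mu^2$.

We assume $Q\ge0$, as is the case for rotating neutron star models [2]. Then $\rho^2$ increases with $r$. We call the region $r>2$, $\rho^2>0$ the *exterior*.

### B. The orbit

Let a prime denote $d/df$, and put ${\cal L}=L-qE$. For the metric (7),

$$V=G(E^2-f)-2qE{\cal L}-f{\cal L}^2-q^2,\qquad V''=G''(E^2-f)-2G'.$$

On a circular orbit, $w=d\tau/d\phi$ equals $\sqrt{G'}$. With $N=fw^2+2qw-G$, which is positive for timelike orbits,

$$E=\frac{fw+q}{\sqrt N},\qquad{\cal L}=\frac{G-qw}{\sqrt N},\qquad(fw+q)^2=fN+\rho^2.\tag{12}$$

Therefore $E^2-f=\rho^2/N$, and the orbit is stable exactly when

$$\Sigma\equiv2G'N-\rho^2G''>0.\tag{13}$$

Equation (12) also gives ${\cal L}^2=(E^2-f)G'-G$ and $E{\cal L}=(E^2-f)w-q$. At a marginal orbit $E^2-f$ equals $\chi\equiv2G'/G''$, so

$$\boxed{\begin{aligned}E_{\rm ISCO}&=\sqrt{f+\chi},& {\cal L}_{\rm ISCO}&=\pm\sqrt{\chi G'-G},\\ q&=\chi\sqrt{G'}-E{\cal L},& L_{\rm ISCO}&={\cal L}+qE,\\ R^2_{\rm ISCO}&=G+q^2(2-f),& \Omega_{\rm ISCO}&=\big(q+\sqrt{G'}\big)^{-1}.\end{aligned}}\tag{14}$$

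The sign is that of $G-qw$, which is positive for the Kerr ISCO. These formulas hold for the whole class (6). For the family (9),

$$G'=r^3-\frac{2Q(1+3y)}{y^3(1+y)^3}+\frac{\mu^2(1-y)(1+2y-y^2)}{y^4(1+y)^3},\tag{15}$$

$$G''=\frac32r^4+\frac{3Q(1+4y+5y^2)}{y^5(1+y)^4}-\frac{\mu^2(2+5y-7y^3+2y^4)}{y^6(1+y)^4}.\tag{16}$$

Given $Q$ and $\mu$, Eqs. (11) and (14)–(16) express the spin and all four orbital quantities as explicit functions of the parameter $r$. Nothing has been expanded. If several values of $r$ give the same spin, the ISCO is the largest.

### C. Independent higher moments

To free the remaining moments, we perturb the Kerr data $\xi=1/(z-iq)$, $|q|<1$, by

$$\delta\xi=\frac{ic_3}{z^2(z-iq)^2}+\frac{c_4}{z^4(z-iq)},\qquad\zeta=\frac{i\mu\,(z-iq+i\beta)}{z^2(z-iq)}.\tag{17}$$

The electric quadrupole is $-\beta\mu$. A rotating conductor generally has one, and the magnetized Kerr limit of Ref. [8] has $\beta=q$.

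Put $X=r-1$, $\varrho=\sqrt{r^2-2r+q^2}$ and $T=X+\varrho$. Choose $r$ so that the coefficient of $d\phi^2$ in the $(\tau,\phi)$ basis remains $r^2$. Appendix A shows that, to first order in $c_3$, $c_4$ and $\mu^2$,

$$\begin{aligned}\delta g_{\tau\tau}&=-\frac{2qc_3(\varrho+2r)}{r^3\varrho T^2}+\frac{c_4(2\varrho+X)}{r\varrho^3T^2}-\frac{\mu^2(r+\beta^2)}{r^2\varrho^2T^2},\\ \delta g_{\tau\phi}&=\frac{2c_3(r+\varrho)}{r\varrho T^2}+\frac{\mu^2\beta}{\varrho^2T^2}.\end{aligned}\tag{18}$$

Let $r_0$ be the Kerr ISCO, and put $x=\sqrt{r_0}$, $p=\sqrt{3r_0-2}\in(1,5)$ and $n=p-1$. On that orbit

$$q=\frac{x(4-p)}3,\quad E=\frac p{\sqrt3\,x},\quad{\cal L}=\frac{r_0}{\sqrt3},\quad\varrho=\frac{2xn}3,\quad X=\frac{n(p+1)}3.$$

At fixed $E$ and ${\cal L}$, the potential changes by

$$U(r)=\left(r^2+\tfrac13r_0^2\right)\delta g_{\tau\tau}+\tfrac83x\,\delta g_{\tau\phi}.$$

Varying $V=V_r=V_{rr}=0$ gives, at $r=r_0$,

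$$\frac{4n}3\left[\frac{r^2}p\delta(E^2)-\frac{\delta({\cal L}^2)}r\right]=-U,\qquad\delta({\cal L}^2)=r^3\delta(E^2)+\frac{r^2}2U_r,$$

and $4\,\delta r/r^2=U_{rr}+2\delta(E^2)+4\delta({\cal L}^2)/r^3$. Hence

$$\begin{aligned}\delta r&=\frac{r^2}4U_{rr}-\frac{r(p+2)}{4n}U_r+\frac{9p}{8n^2}U,\\ \delta(E^2)&=\frac p{nr^2}\left(\frac{3U}{4n}-\frac r2U_r\right),\\ \delta(R^2)&=2\left(r-\frac{q^2}{r^2}\right)\delta r-2q\,\delta g_{\tau\phi}+q^2\delta g_{\tau\tau},\\ \delta(w^2)&=3r^2\delta r+\tfrac12r^5\partial_r\delta g_{\tau\tau}+x^7\partial_r\delta g_{\tau\phi}.\end{aligned}\tag{19}$$

For a star with prescribed ${\cal Q}_3$ and ${\cal Q}_4$, one adds to Eq. (14) the shifts produced by

$$c_3=q{\cal Q}_2-{\cal Q}_3,\qquad c_4={\cal Q}_4-{\cal Q}_2^2-\tfrac17Q+\tfrac3{35}\mu^2+2qc_3.\tag{20}$$

The neglected terms are products of $c_3$ or $c_4$ with $c_3$, $c_4$, $Q$ or $\mu^2$. The dependence on spin is not truncated.

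## IV. RESULTS AND ANALYSIS

### A. The vacuum case

For $Q=\mu=0$ we have $\chi=4/3r$. Equation (14) becomes $E^2=1-2/3r$ and $q=\sqrt r\,(4-\sqrt{3r-2})/3$, which is the Kerr result [1].

At $q=0$, the terms of $R_{\rm ISCO}/6$ linear in the moments are

$$0.1799\,{\cal Q}_2-0.0545\,{\cal Q}_3+0.0161\,{\cal Q}_4.$$

SHD find $0.1799$, $-0.0532$ and $0.0155$. Small differences are expected, because they set all moments beyond the $2^4$-pole to zero, whereas ours are those implied by the axis data. All decimals in this paper are direct evaluations of closed expressions.

### B. Fields of arbitrary strength

**Result 1.** *In the family (9), fix $|q|\le1$ and ${\cal Q}_2\ge q^2$. If the exterior contains an ISCO for $\mu_2$, it contains one for every $|\mu_1|<|\mu_2|$. The values of $r$, $R^2$, $E$ and $L/E$ at ISCO are strictly smaller for $\mu_2$ than for $\mu_1$. Above a finite value $\mu_c$ there is no ISCO, and circular orbits are stable throughout the exterior.*

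The proof has three steps.

(i) *The outer stable zone.* Let $I_\mu=(f_*,1)$ be the largest interval of the exterior on which $G'$, $N$ and $\Sigma$ are positive. It is nonempty, since these behave as $r^3$, $r^3$ and $r^6/2$ at large $r$. By the last identity in Eq. (12), $fw+q$ stays positive on it.

We claim that $w>1$ on $I_\mu$. The functions $F_1$ and $F_2$ decrease with $f$, and so does $F_2/F_1=(1-y)^2/4y$. Thus $|F_2'|/F_2>|F_1'|/F_1$. If $G\le r^2$, then $\mu^2F_2\ge QF_1$, and so $w^2=G'\ge r^3>8$. If $G>r^2>4$, then $N>0$ gives $w^2+2w>4$, and again $w>1$.

Differentiation along the circular orbits gives

$$E'=\frac\Sigma{2wN^{3/2}},\qquad\left(\frac LE\right)'=\frac\Sigma{2w(fw+q)^2},\qquad(R^2)'=w^2-q^2.\tag{21}$$

All three are positive on $I_\mu$. In particular $E<1$, so $N>\rho^2$. Neither $G'$ nor $N$ can therefore vanish at an endpoint lying inside the exterior. Such an endpoint has $\Sigma=0$ and is the ISCO.

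(ii) *Raising the field at fixed $f$.* The function $F_2$ is a product of the factors $1-\sqrt f$, $1/\sqrt f$ and $1/(1+\sqrt f)$, each taken twice. Each factor is positive, decreasing and convex, and hence so is $F_2$. Raising $\mu^2$ therefore lowers $G$, $\rho^2$ and $G''$, and raises $w$.

Start from a point of $I_{\mu_1}$, or from its ISCO, and suppose that the point lies in the exterior for $\mu_2$. Since $\partial N/\partial w=2(fw+q)>0$, both $N$ and $2G'N$ increase strictly. The final value of $\rho^2G''$ is either nonpositive or smaller than the initial one. In both cases $\Sigma>0$ for $\mu_2$. Moreover,

$$R^2=G+q^2(2-f),\qquad E^2=f+\frac{\rho^2}N,\qquad\frac LE=q-\frac qf+\frac{\rho^2}{f(fw+q)}$$

all decrease strictly.

(iii) *Comparison of the two orbits.* Let $f_2$ be the ISCO for $\mu_2$. The interval $[f_2,1)$ lies in the exterior for $\mu_1$ as well. By (ii), $f_2$ can be neither a point of $I_{\mu_1}$ nor its endpoint. So $I_{\mu_1}$ ends at some $f_1>f_2$, which is an ISCO by (i). If $Y$ is any of $R^2$, $E$ or $L/E$, then (i) and (ii) give

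$$Y(f_2,\mu_2)<Y(f_1,\mu_2)<Y(f_1,\mu_1).$$

Finally, take $\mu_1=0$. Whenever $\mu$ has an ISCO, the unmagnetized ISCO exists and lies in the exterior for $\mu$. By Eq. (10) this requires $|\mu|<S\rho$, with $S\rho$ evaluated on the unmagnetized ISCO. Hence $\mu_c$ is finite, and the proof is complete.

For $q=Q=0$, the condition $\Sigma=0$ is quadratic in $\mu^2$. Its positive root is $14.7$, $15.6$ and $15.5$ at $r=4.5$, $4.8$ and $5$, which gives the estimate $\mu_c\simeq4$. This is far above the dipoles of observed magnetars, but it is a limit that no polynomial formula can display.

### C. Weak fields at arbitrary spin

Along the family (9) there is no electric quadrupole, and ${\cal Q}_4$ changes with $\mu$. Near the Kerr metric, neither feature is responsible for the inward shift.

**Result 2.** *For every $|q|<1$, the field in Eq. (17) lowers $R_{\rm ISCO}$ at order $\mu^2$ in each of two cases: (a) for any $\beta$, with the gravitational axis data fixed; (b) for $\beta=0$, with $q$, ${\cal Q}_2$, ${\cal Q}_3$ and ${\cal Q}_4$ fixed.*

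The function $J=(\varrho T)^{-2}$ has $J_r=-2/\varrho^4T$ and $J_{rr}=2(4X+\varrho)/\varrho^6T$. In case (a), put $b=\beta/x$. Substituting Eq. (18) in Eq. (19) and using $3x^2=p^2+2$, we find

$$\delta r=-\frac{27\mu^2\,{\cal P}}{16\,n^6(p+1+2x)^2},\tag{22}$$

$$\begin{aligned}{\cal P}={}&n^2(1+b)^2+\big[n(1+b)-(5p+4+6x)(1-b)\big]^2\\&+\big[4+28p-5p^2+3x(7-p)\big](1-b)^2.\end{aligned}$$

The last bracket exceeds 19 for $1<p<5$, so ${\cal P}>0$. Furthermore,

$$\delta(R^2)=-\mu^2J\left[\frac{(p+2)(p^2-p+6)}{54n}\,{\cal P}+2qxb+\frac{q^2(r+\beta^2)}{r^2}\right].$$

Only the middle term can be negative, and its modulus is at most $6|b|$. There are two possibilities:

- If $q>0>b$, then $n<3$ and ${\cal P}\ge76|b|$, so the first term exceeds $8|b|$.
- If $q<0<b$, then $p>4$ and ${\cal P}\ge4n^2b$, so the first term exceeds $24b$.

This proves (a).

In case (b), Eq. (4) requires $c_4=3\mu^2/35$. Then $\delta g_{\tau\phi}=0$ and $\delta g_{\tau\tau}=-\mu^2\Psi/r$, where

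$$\Psi=J-\tfrac3{35}J_4,\qquad J_4=\frac{2\varrho+X}{\varrho^3T^2}.$$

For any perturbation of this form, Eq. (19) reduces to

$$\delta r=-\mu^2\left[\frac{r^3}3\Psi_{rr}-\frac{r^2}n\Psi_r+\frac{r(2p+1)}{2n^2}\Psi\right].\tag{23}$$

We have $\partial_rJ_4=-3/\varrho^5$ and $\partial_r^2J_4=15X/\varrho^7$. With $\theta=X/\varrho$, the ratios of $J_4$ and its first two derivatives to those of $J$ are

$$2+\theta,\qquad\tfrac32(1+\theta),\qquad\frac{15\,\theta(1+\theta)}{2(1+4\theta)}.$$

On the ISCO, $\theta^2=3(p+1)^2/[4(p^2+2)]\le9/8$, so each ratio is below 4. Hence $\Psi>0$, $\Psi_r<0$ and $\Psi_{rr}>0$. Both $\delta r$ and $\delta(R^2)$ are negative, which proves (b).

### D. The leading magnetic coefficient

The $\mu^2$ terms of SHD refer to a nonrotating source whose only moments are the mass and the magnetic dipole. For that source, Appendix B gives Eq. (23) with

$$\Psi=\tfrac94\,{\sf Q}_1(X)^2-\tfrac98\,{\sf Q}_3(X),\tag{24}$$

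where ${\sf Q}_l$ are Legendre functions of the second kind. Evaluating at $r=6$, we obtain the following.

**Result 3.** *When all other moments vanish,*

$$\frac{R_{\rm ISCO}}{6}=1-\frac3{64}\left(3341-8320\ln\tfrac32+198\ln^2\tfrac32\right)\mu^2+O(\mu^4).\tag{25}$$

The other three quantities follow from Eq. (19):

| Coefficient of $\mu^2$ in | Eqs. (19), (24) | SHD |
|---|---|---|
| $R_{\rm ISCO}/6$ | $-0.003838$ | $-0.00323$ |
| $6\sqrt6\,\Omega_{\rm ISCO}$ | $0.005295$ | $0.00446$ |
| $E_{\rm ISCO}$ | $-0.000121$ | $-0.00010$ |
| $L_{\rm ISCO}$ | $-0.002317$ | $-0.00195$ |

The effect is about 19% larger than previously reported, and the error identified in Ref. [9] is the likely cause. As a check, case (b) above fixes the gravitational moments only through the $2^4$-pole and gives $-0.00390$ for the first entry.

These shifts are taken at fixed quadrupole. If the field also makes a slowly rotating star more oblate, by $\delta{\cal Q}_2\gtrsim0.021\mu^2$ with the other moments unchanged, the net shift is outwards.

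## V. CONCLUDING REMARKS

Equation (14) extends the closed Kerr formulas to a source with independent spin, mass quadrupole and magnetic dipole. For the family (9), it turns the inward trend observed in Refs. [6,7] into a theorem valid up to the field at which the ISCO disappears. Near the Kerr metric, the trend holds at every spin and for any electric quadrupole of the form (17).

The exact formulas tie the current moments to the mass moments. An independent current octupole and the electric quadrupole are treated only at leading order. In particular, Result 1 does not cover the full family of Ref. [8], and we have not proved that $\Omega_{\rm ISCO}$ is monotonic. All the results presuppose that the orbit lies outside the stellar surface.

## APPENDIX A: RESPONSE OF THE KERR METRIC TO ARBITRARY MOMENTS

Let $g$ be the $(t,\phi)$ block of the metric, with $\det g=-\rho^2$, and define

$$\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad u,v=z\pm i\rho,\qquad\Gamma(k)=g+i(k-z)\epsilon.$$

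In Kinnersley's formulation [16], the field equations are equivalent to the existence of a matrix $H$ and a column $\boldsymbol\Phi$, with $H_{tt}={\cal E}$ and $\boldsymbol\Phi_t=\Phi$, such that

$$\Gamma(u)\,\epsilon\,\partial_u(H,\boldsymbol\Phi)=0,\qquad\tfrac12(H+H^\dagger)+\boldsymbol\Phi\boldsymbol\Phi^\dagger=-\Gamma(0).\tag{A1}$$

Here and below, each equation in $u$ is accompanied by the same equation in $v$. A vacuum background has the associated linear system [16]

$$\partial_u\psi=\frac{i\,\partial_uH\,\epsilon\,\psi}{2(k-u)}.\tag{A2}$$

Its solutions satisfy the first of Eqs. (A1), so they are test Maxwell fields. The construction that follows is a perturbative form of the usual soliton dressing.

Let $\psi_1$ and $\psi_2$ solve Eq. (A2) at $k$ and $\bar l$. Equations (A1) and (A2) give

$$\partial_u\big[\psi_2^\dagger\epsilon\Gamma(l)\big]=-\tfrac12\psi_2^\dagger\epsilon\,\partial_uH.$$

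Therefore, for $\Pi=\psi_1\psi_2^\dagger$, the variations

$$\delta H=2\Pi\epsilon\Gamma(l),\qquad\delta g=g\epsilon\Pi-\Pi\epsilon g\tag{A3}$$

obey $\Gamma(u)\epsilon\,\partial_u\delta H+\delta g\,\epsilon\,\partial_uH=0$. For a Hermitian sum of such terms, $\delta g$ is real, symmetric and traceless with respect to $g$, and

$$\tfrac12(\delta H+\delta H^\dagger)=-\delta g+i\sum(k-l)\Pi.$$

Thus terms with $k=l$ are vacuum perturbations. Terms weighted by $i/(k-l)$ supply the source $\boldsymbol\Phi\boldsymbol\Phi^\dagger$.

For the Kerr metric, let $c$ be the cosine of the Boyer–Lindquist polar angle. Put $z=Xc$, $Z=r-iqc$ and $h=k^2+q^2-1$. For a function $\Xi(r,c)$ define

$$D[\Xi]=D_1\binom1{-q(1-c^2)}+D_2\binom01,\qquad D_1=\frac{iq\Xi_r-\Xi_c}Z,\quad D_2=i(\Xi-\bar Z\Xi_r).$$

Up to constants, the columns of $H$ are $D[2c]$ and $D[-i\varrho^2(1-c^2)-4qc]$. For $\psi=D[\Xi]$, Eq. (A2) becomes

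$$\varrho^2\Xi_{rr}+(1-c^2)\Xi_{cc}=0,\qquad(k-z)\Xi_{rr}+(1-c^2)\Xi_{rc}=0,$$

$$(k+c-iq)D_1-iD_2/Z=\varrho^2\Xi_{rr}-(k-z)\Xi_{rc}.$$

These hold for $\Xi=-i(k+c-iq)$, where both sides of the last equation vanish. They also hold for $\Xi=\lambda\equiv\sqrt{\rho^2+(z-k)^2}$, where both sides equal $h/\lambda$. Call the two solutions ${\sf V}$ and ${\sf O}$. The second is essentially the known field of a point charge on the axis [17].

Given $\delta\xi=O(z^{-3})$ and $\zeta=O(z^{-2})$ on the axis, define

$$\kappa=(k-iq)^2\delta\xi(k)/h^2,\qquad j=(k-iq)\zeta(k)/h.$$

Let $\oint$ include the factor $dk/2\pi i$ and run over a circle that encloses the singularities of $\kappa$ and $j$, but not $u$ or $v$. We claim that the perturbation is given by Eq. (A3) with

$$\boldsymbol\Phi=\oint j\,{\sf O},\qquad\Pi=\oint\left(\kappa\,{\sf O}\tilde{\sf V}^T+\tilde\kappa\,{\sf V}\tilde{\sf O}^T\right)+i\oint\!\!\oint\frac{j(k)\tilde j(l)\,{\sf O}(k)\tilde{\sf O}(l)^T}{k-l}.\tag{A4}$$

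The double integral is averaged over the two nestings of the circles, so $\Pi$ is Hermitian. The result is continued analytically from large distances.

Only the axis values remain to be checked. On the axis,

$${\sf O}_t=\frac h{Z(z-k)}+\frac{k+iq}Z,\qquad{\sf V}_t=\frac iZ,$$

$$(\tilde{\sf V}^T\epsilon\Gamma)_t=-(z-k){\sf O}_t,\qquad(\tilde{\sf O}^T\epsilon\Gamma)_t=-(z-k){\sf V}_t.$$

Since $\kappa=O(k^{-5})$ and $j=O(k^{-3})$, Cauchy's theorem gives $\Phi=j(z)h(z)/Z$ and $\delta{\cal E}=-2\kappa(z)h(z)^2/Z^2$, as required. The double integral contributes $Z^{-1}\oint j\tilde j\,(z-k){\sf O}_t=0$ to $\delta{\cal E}$. Also, ${\sf O}_\phi$ and ${\sf V}_\phi$ are linear in $k$ on the axis. Hence $\Pi_{\phi\phi}=0$ there, and $\omega$ still vanishes on the axis. This establishes the claim.

On the equator, in the basis $(d\tau,d\phi)$, we have $\lambda^2=X^2+h$ and

$${\sf O}=\lambda^{-1}\big((k+iq)X/r,\ i(h-X)\big),\qquad{\sf V}=\big(i/r,\ k-iq\big).$$

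Only the real part of $\Pi$ enters $\delta g$, and we now denote that part by $\Pi$. After the shift of $r$ that removes $\delta g_{\phi\phi}$,

$$\delta g_{\tau\tau}=\frac{2X}r\Pi_{\tau\phi}-2q\,\Pi_{\tau\tau}+\frac{2q}{r^3}\Pi_{\phi\phi},\qquad\delta g_{\tau\phi}=r^2\Pi_{\tau\tau}+f\,\Pi_{\phi\phi}.\tag{A5}$$

The integrals $I_{mn}=\oint k^{1-2m}h^{-n}\lambda^{-1}$ are divided differences of $1/\lambda$ in the variable $\lambda^2$, at $\varrho^2$ and $X^2$:

$$I_{11}=-\frac1{\varrho XT},\qquad I_{12}=\frac{\varrho+2X}{2\varrho X^3T^2},\qquad I_{21}=\frac{2\varrho+X}{2\varrho^3XT^2}.$$

The two vacuum terms of Eq. (17) contribute

$$(\Pi_{\tau\tau},\Pi_{\tau\phi},\Pi_{\phi\phi})=2c_3\left(\frac{XI_{12}}{r^2},\,-\frac{qXI_{12}}r,\,XI_{12}-I_{11}\right)+c_4\,(0,I_{21},0).$$

For the electromagnetic term take $j=i(k+ia)j_0(k^2)$, with $j_0$ real and $a=\beta-q$. Write $j{\sf O}=(i\,{\bf a}+k\,{\bf b})/\lambda$, with ${\bf a}$ and ${\bf b}$ even in $k$. The part of the double integrand that is odd in both variables is

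$$\frac{kl\,\big[{\bf b}(k){\bf a}(l)^T-{\bf a}(k){\bf b}(l)^T\big]}{(k^2-l^2)\,\lambda(k)\lambda(l)}.$$

After symmetrization the factor $k^2-l^2$ cancels, and the integral factorizes:

$$(\Pi_{\tau\tau},\Pi_{\tau\phi},\Pi_{\phi\phi})={\cal A}^2\left(\frac\beta{r^2},\,-\frac{r-q^2+a^2}{2rX},\,0\right),\qquad{\cal A}=X\oint\frac{kj_0}\lambda.\tag{A6}$$

For Eq. (17), $j_0=\mu/(k^2h)$ and ${\cal A}=-\mu/(\varrho T)$. Substitution in Eq. (A5) gives Eq. (18).

## APPENDIX B: THE PURE MASS–DIPOLE SOURCE

To control all the moments at once, we use the null-direction method of Bäckdahl and Herberthson [18]. For a magnetostatic solution let $u\to\infty$ at fixed $v$, so that $\sqrt u\,\xi\to{\cal X}$ and $\sqrt u\,\zeta\to i{\cal Y}$. Define $\nu(v)=v+O(1/v)$ by $d\nu/dv=e^{2\gamma}|_{u=\infty}$.

With the conformal factor $1/[\nu(u)\nu(v)]$, the variable $1/\nu$ is an affine parameter on the complex null line $u=\infty$. The rescaled cylindrical radius is proportional to it, so the Ricci component along the line vanishes. Geroch's recursion, contracted with the tangent to the line, then reduces to repeated differentiation. With the flat-space normalization of the mass moments $M_n$,

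$${\cal X}=\sum_n\binom{2n}n4^{-n}M_n\,\nu^{-n-1/2}.\tag{B1}$$

The same formula relates ${\cal Y}$ to the magnetic moments. In this limit the equation for $\gamma$ is $\gamma_v={\cal Y}_v^2-{\cal X}_v^2$, or equivalently $v_{\nu\nu}=2({\cal X}_\nu^2-{\cal Y}_\nu^2)$.

A pure mass–dipole source has ${\cal X}=\nu^{-1/2}$ and ${\cal Y}=\tfrac12\mu\nu^{-3/2}$. Hence

$$v=\nu+\frac1{4\nu}-\frac{3\mu^2}{32\nu^3}.$$

On the Schwarzschild background, $X\simeq\sqrt{u\nu}$ and $c/X\to1/(2\nu)$. Expanding ${\cal X}$ at fixed $v$, we find that ${\cal U}=\frac12\delta\ln f$ must behave as

$${\cal U}\simeq\tfrac34\mu^2\Lambda,\qquad\Lambda=\frac{c^4}{X^3(X^2-c^2)}.\tag{B2}$$

The dipolar test field has the axis value $\Phi=-\frac32i\mu(z-1)\,d{\sf Q}_1/dz$, so $j=-\frac32i\mu\,d{\sf Q}_1/dk$. With $\kappa=0$, Eq. (A4) gives

$${\cal U}=-\Pi_{t\phi}=\frac{(X^2+X-c^2)I_0^2+XI_1^2-2cI_0I_1}{2r},\qquad I_m=-i\oint\frac{k^mj}\lambda.$$

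Here

$$I_0=-\frac32\mu\left[{\sf Q}_0(X)-\frac X{X^2-c^2}\right],$$

while $I_1$ is $O(u^{-1/2})$ and vanishes on the equator. Thus ${\cal U}\simeq\frac98\mu^2\Lambda$ as $u\to\infty$.

This exceeds Eq. (B2) by $\frac38\mu^2\Lambda$. By Eq. (B1), the excess corresponds to $M_4=-3\mu^2/35$ at fixed axis data, which confirms Eq. (4). It is removed by adding the harmonic function

$$-\frac38\mu^2\left[\frac X{X^2-c^2}-{\sf Q}_0(X)-5{\sf Q}_2(X)P_2(c)\right],$$

whose bracket behaves as $\Lambda$ in the same limit. On the equator the bracket equals $3{\sf Q}_3/(2X)$, and the particular solution equals $9\mu^2{\sf Q}_1^2/(8X)$. Finally, Eq. (A5) gives $\mu^2\Psi=2X{\cal U}$, which is Eq. (24).
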